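\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\IB}{\mathbb B}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}
\title[The sharp Steinhaus theorem for partitions of groups]{The sharp Steinhaus theorem\\ for finite partitions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi(n)$ be the smallest number $k$ such that every partition $G=A_1\cup\dots\cup A_n$ of any group has a cell $A_i$ for which $G$ is covered by $k$ left shifts of the difference set $A_iA_i^{-1}$. Protasov asked in the Kourovka Notebook whether $\Phi(n)=n$. We prove that $\Phi(4)=5$ and that
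$$\Phi(n)=\frac{1+o(1)}{e\ln n}\max_{1\le r\le n}r^{n-r}.$$
For every $n$ the value $\Phi(n)$ is attained in the free group with two generators. It is also the optimal constant for difference sets taken modulo an arbitrary invariant ideal. The extremal partitions come from Boolean algebras carrying a vector-valued analogue of an invariant submeasure.
\end{abstract}

\maketitle

\section{Introduction}

The classical theorems of Steinhaus \cite{S20} and Pettis \cite{Pettis} say that a set $A$ which is large in the sense of measure or category has a large difference set $AA^{-1}$. Banakh, Karchevska and Ravsky \cite{BKR} turned this phenomenon into a property of ideals on topological groups, and studied what survives of it when no Haar measure is available. Here we shall study the latter question for the global, quantitative form of the Steinhaus theorem.

For a subset $D$ of a group $G$ let $\cov(D)$ be the smallest cardinality of a set $F\subset G$ with $G=FD$ (we put $\cov(\emptyset)=\infty$). If a subset $A$ of a compact group has Haar measure at least $\frac1n$, then $\cov(AA^{-1})\le n$. To see this, take a maximal disjoint family of left shifts of $A$. In particular, every measurable partition into $n$ cells has a cell with $\cov(AA^{-1})\le n$. The same argument works for all partitions of an amenable group. The conclusion does not mention any measure, and in 1995 Protasov posed the following problem \cite[13.44]{Kou}.

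\begin{problem}[Protasov]\label{probmain}
Does every partition $G=A_1\cup\dots\cup A_n$ of an arbitrary group have a cell with $\cov(A_iA_i^{-1})\le n$?
\end{problem}

Let $\Phi(n)$ be the smallest number that can replace the bound $n$ in this problem (empty cells are allowed). The cosets of $n\IZ$ in $\IZ$ show that $\Phi(n)\ge n$. The estimate $\Phi(n)\le 2^{2^{n-1}-1}$ can be found in \cite{PB}, and a number of partial positive answers are collected in \cite{BPS}. The closest earlier work is that of Banakh, Ravsky and Slobodianiuk \cite{BRS}, who proved that
\begin{equation}\label{eq:BRS}
\Phi(n)\le\max_{1\le r\le n}\,(1+r+\dots+r^{n-r}).
\end{equation}
Their theorem concerns a group $G$ acting on a set $X$ with an invariant ideal $\I\not\ni X$, and the difference sets
$$\Delta_\I(A)=\{g\in G:gA\cap A\notin\I\},\qquad A\subset X.$$
For $X=G$ and $\I=\{\emptyset\}$ we get $\Delta_\I(A)=AA^{-1}$. For the ideals of null and meager sets we get the sets occurring in the proofs of the theorems of Steinhaus and Pettis. As far as we know, no partition requiring more than $n$ shifts has been found.

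We shall answer Problem~\ref{probmain} in the negative and determine $\Phi(n)$ up to a factor $1+o(1)$. By $\IF_2$ we denote the free group with two generators.

\begin{theorem}\label{t:main}
Let $n\ge2$.
\begin{enumerate}
\item There is a partition $\IF_2=A_1\cup\dots\cup A_n$ such that $\cov(A_iA_i^{-1})\ge\Phi(n)$ for all $i\le n$.
\item If a group $G$ acts on a set $X=A_1\cup\dots\cup A_n$ and $\I\not\ni X$ is an invariant ideal on $X$, then $\cov(\Delta_\I(A_i))\le\Phi(n)$ for some $i\le n$.
\item $\Phi(2)=2$, $\Phi(3)=3$, $\Phi(4)=5$, and $\Phi(n)\ge 2^{n-2}+1>n$ for all $n\ge4$.
\item As $n\to\infty$,
$$\Phi(n)=\frac{1+o(1)}{e\ln n}\max_{1\le r\le n}r^{n-r}=\exp\big(n\ln n-n\ln\ln n-n+o(n)\big).$$
\end{enumerate}
\end{theorem}

So the bound \eqref{eq:BRS} exceeds the true value only by the factor $(e+o(1))\ln n$.

In Section~\ref{s:stable} we state a criterion which reduces the inequality $\Phi(n)\le k$ to a recursion on integer vectors. The idea of recording covers by such vectors, and the study of the resulting recursion, come from \cite{BRS}. The main new point is that the recursion is complete: whenever it fails to prove a bound, there is a counterexample in $\IF_2$. This is shown in Sections~\ref{s:gauge} and \ref{s:free}. We use amalgamation in the style of Fra\"\i ss\'e, together with a known way of getting two generators from one shift-like automorphism (compare \cite{KR}, \cite{KS}). In Sections~\ref{s:lower} and \ref{s:upper} we estimate the recursion from both sides, and in Section~\ref{s:growth} we finish the proof of Theorem~\ref{t:main}.

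\section{Stable sets of vectors and invariant ideals}\label{s:stable}

Fix integers $n\ge2$ and $k\ge1$. By $e_1,\dots,e_n$ we denote the unit vectors of $\w^n$, where $\w=\{0,1,2,\dots\}$. We put $\one=e_1+\dots+e_n$.

\begin{definition}
A set $L\subset\w^n$ is called {\em $k$-stable} if the following conditions hold for all $c,d\in\w^n$ and $i\le n$:
\begin{itemize}
\item[(S1)] $\one\in L$, and $c\in L$ implies $c+d\in L$;
\item[(S2)] if $c+ke_i\in L$ and $d+e_i\in L$, then $c+d\in L$.
\end{itemize}
By $L_k$ we denote the intersection of all $k$-stable subsets of $\w^n$.
\end{definition}

The set $L_k$ is $k$-stable and invariant under permutations of coordinates.

\begin{lemma}\label{l:zero}
If $ke_i\in L_k$ for some $i\le n$, then $0\in L_k$.
\end{lemma}

\begin{proof}
By symmetry, $ke_j\in L_k$ for all $j$. Applying (S2) with $c=0$, we can remove the summands $e_1,\dots,e_n$ from the vector $\one$ one after another.
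\end{proof}

\begin{theorem}\label{t:crit}
The following conditions are equivalent:
\begin{enumerate}
\item $0\in L_k$;
\item for any action of a group $G$ on a set $X=A_1\cup\dots\cup A_n$ and any invariant ideal $\I\not\ni X$ there is $i\le n$ with $\cov(\Delta_\I(A_i))\le k$;
\item $\Phi(n)\le k$;
\item every partition $\IF_2=A_1\cup\dots\cup A_n$ has a cell with $\cov(A_iA_i^{-1})\le k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2)\Ra(3)\Ra(4)$ are trivial, and $(4)\Ra(1)$ will be proved in Section~\ref{s:free}.

To prove $(1)\Ra(2)$, assume that $\cov(\Delta_\I(A_i))>k$ for all $i$. By a {\em $c$-set}, where $c\in\w^n$, we mean a set $F_1A_1\cup\dots\cup F_nA_n$ with $F_j\subset G$ and $|F_j|\le c_j$. Let $L$ consist of the vectors $c$ for which some $c$-set covers $X$ modulo $\I$. Then $0\notin L$ and (S1) holds.

To check (S2), suppose that each of the sets $C\cup FA_i$ and $D\cup hA_i$ covers $X$ modulo $\I$, where $C$ is a $c$-set, $D$ is a $d$-set, $|F|\le k$ and $h\in G$. Choose $g\in G\setminus F\Delta_\I(A_i)$. Then $gA_i\cap FA_i\in\I$. The shifted set $gh^{-1}D\cup gA_i$ also covers $X$ modulo $\I$, so $FA_i\setminus gh^{-1}D\in\I$. Hence the $(c+d)$-set $C\cup gh^{-1}D$ covers $X$ modulo $\I$.

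So $L$ is $k$-stable, and $0\notin L_k$.
\end{proof}

\begin{remark}
Theorem~\ref{t:crit} gives an algorithm for computing $\Phi(n)$. Start with the set $\one+\w^n$. At each step add the vectors $(a-ke_i)^++(b-e_i)^+$, where $a,b$ are minimal elements of the current set, together with all larger vectors. By Dickson's lemma the process stops, and the result is $L_k$.
\end{remark}

\section{Gauged Boolean algebras}\label{s:gauge}

In this section and the next one we assume that the set $L=L_k$ does not contain $0$. Define a preorder on $\w^n$ by letting
$$c\preceq d\quad\Longleftrightarrow\quad\forall x\in\w^n\;\;(c+x\in L\;\Ra\;d+x\in L).$$
Inequalities in this preorder can be added. By (S1), we have $c\preceq c+d$ for all $c,d$, and $\one\preceq c$ holds if and only if $c\in L$. Condition (S2) gives the implications
\begin{equation}\label{eq:rules}
c+e_i\in L\;\Ra\;ke_i\preceq c,\qquad\qquad c+ke_i\in L\;\Ra\;e_i\preceq c.
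\end{equation}

\begin{definition}
A {\em gauge} on a Boolean algebra $\IB$ is a relation $u\lhd c$ between elements $u\in\IB$ and vectors $c\in\w^n$ such that
\begin{itemize}
\item[(G1)] $0\lhd0$, and $1\lhd c$ if and only if $c\in L$;
\item[(G2)] $u'\le u\lhd c\preceq c'$ implies $u'\lhd c'$;
\item[(G3)] $u\lhd c$ and $v\lhd d$ imply $u\vee v\lhd c+d$.
\end{itemize}
\end{definition}

One can read $u\lhd c$ as ``$u$ is allowed to be covered by a $c$-set''. Subalgebras carry the induced gauge. Embeddings and isomorphisms are required to preserve $\lhd$ in both directions. By $D\vee E$ we denote the subalgebra generated by subalgebras $D$ and $E$.

We shall say that a gauge is {\em generated} by a family of subalgebras if $v\lhd c$ holds exactly when there are finitely many elements $u_l\lhd c^l$ of these subalgebras with $v\le\bigvee_lu_l$ and $\sum_lc^l\preceq c$. By (G3), one element from each subalgebra is enough.

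Let $P$ be the algebra with atoms $p_1,\dots,p_n$ and the gauge
$$\textstyle\bigvee_{j\in J}p_j\lhd c\quad\Longleftrightarrow\quad\sum_{j\in J}e_j\preceq c.$$
A {\em frame} in a gauged algebra is the image $(q_1,\dots,q_n)$ of $(p_1,\dots,p_n)$ under an embedding of $P$. Observe that $q_i\lhd e_i$ for every frame.

\begin{lemma}\label{l:avoid}
Let $A$ be a finite gauged algebra, and let $z\in A$ satisfy $z\lhd ke_i$. Then $A$ has a finite gauged extension containing a frame $(q_1,\dots,q_n)$ with $q_i\wedge z=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:zero}, $z\ne1$. Let $C$ be the Boolean algebra whose atoms are the pairs $(a,j)$, where $a$ is an atom of $A$ and $j\le n$, except for the pairs with $a\le z$ and $j=i$. Since $n\ge2$ and $z\ne1$, the two projections identify $A$ and $P$ with Boolean subalgebras of $C$, and $p_i\wedge z=0$.

For $v\in C$ write $v\lhd c$ if $v\le u\vee p$ for some $u\lhd c'$ in $A$ and $p\lhd c''$ in $P$ with $c'+c''\preceq c$. This relation satisfies (G2) and (G3). It remains to show that it induces the original gauges on $A$ and $P$, which also gives (G1). So fix $v,u,p,c',c''$ as above.

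Suppose that $v\in A$. It suffices to check that $v\setminus u\lhd c''$ in $A$. This is clear if $v\setminus u=0$, and also if $p=1$, because then $c''\in L$. Otherwise the inequality $v\setminus u\le p$ forces $p=1\setminus p_i$ and $v\setminus u\le z$. Then $1=p\vee p_i\lhd c''+e_i$ in $P$, so $c''+e_i\in L$. By \eqref{eq:rules}, $ke_i\preceq c''$, and hence $v\setminus u\lhd c''$.

Suppose that $v\in P$. It suffices to check that $v\setminus p\lhd c'$ in $P$. This is clear if $v\setminus p=0$ or $u=1$. Otherwise $v\setminus p=p_i$ and $u\ge1\setminus z$. Then $1=u\vee z\lhd c'+ke_i$ in $A$, so $c'+ke_i\in L$. By \eqref{eq:rules}, $e_i\preceq c'$, and hence $p_i\lhd c'$.
\end{proof}

Two finite subalgebras $D,E$ of a gauged algebra are called {\em free} if
\begin{itemize}
\item they are independent, that is, $u\wedge u'\ne0$ for any non-zero $u\in D$ and $u'\in E$;
\item the gauge on $D\vee E$ is generated by $D$ and $E$.
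\end{itemize}

\begin{lemma}\label{l:free}
Let $D,E$ be free subalgebras.
\begin{enumerate}
\item Any subalgebras $D_0\subset D$ and $E_0\subset E$ are free.
\item If $D',E'$ are also free, then any isomorphisms $D\to D'$ and $E\to E'$ have a common extension to an isomorphism $D\vee E\to D'\vee E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v\in D_0\vee E_0$ and $v\le u\vee u'$, where $u\in D$ and $u'\in E$. If $a$ and $a'$ are atoms of $D_0$ and $E_0$ with $a\wedge a'\le v$, then $a\le u$ or $a'\le u'$ by independence. So $u$ and $u'$ can be replaced by the largest elements of $D_0$ and $E_0$ lying below them.

(2) A common Boolean extension exists by independence. It preserves the gauges because they are generated by the factors.
\end{proof}

\begin{definition}
A {\em shift algebra} is a countable gauged algebra $\IB$ with an automorphism $t$ such that, for any finite subalgebras $D,E\subset\IB$, the subalgebras $D$ and $t^NE$ are free for all sufficiently large $N$.
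\end{definition}

The two-element algebra with the identity map is a shift algebra. So is the union of an increasing sequence of shift algebras whose automorphisms extend each other.

\begin{proposition}\label{p:ext}
Let $(\IB,t)$ be a shift algebra, $A\subset\IB$ a finite subalgebra, and $C$ a finite gauged extension of $A$. Then $(\IB,t)$ extends to a shift algebra $\IB'$ which admits an embedding $C\to\IB'$ that is the identity on $A$.
\end{proposition}

\begin{proof}
Identify $\IB$ with the algebra of clopen subsets of its Stone space $X$. For $m\in\IZ$ let $C_m$ be a copy of $C$ in which $A$ is identified with $t^mA$ by the map $t^m$. Let $Y_m$ be the set of atoms of $C_m$.

Let $X'$ be the set of points $(x,(y_m)_{m\in\IZ})\in X\times\prod_{m}Y_m$ such that, for every $m$, the point $x$ belongs to the atom of $t^mA$ lying above $y_m$. The projections identify $\IB$ and all $C_m$ with algebras of subsets of $X'$, and the two copies of $t^mA$ coincide. Let $\IB'$ be the algebra they generate. The automorphism $t$ extends to $\IB'$ by mapping each $C_m$ onto $C_{m+1}$.

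For $v\in\IB'$ write $v\lhd c$ if
\begin{equation}\label{eq:cover}
v\le u\vee\bigvee_{m\in\IZ}u_m\qquad\text{and}\qquad d+\sum_{m\in\IZ}d^m\preceq c
\end{equation}
for some $u\lhd d$ in $\IB$ and $u_m\lhd d^m$ in $C_m$, where $u_m=0$ and $d^m=0$ for all but finitely many $m$. This relation is $t$-invariant and satisfies (G2) and (G3).

Given a finite set $J\subset\IZ$ and a finite subalgebra $D\subset\IB$ containing $t^mA$ for all $m\in J$, let $E(D,J)$ be the algebra generated by $D$ and the algebras $C_m$, $m\in J$. Each finite subalgebra of $\IB'$ lies in an algebra of this form.

\begin{claim}\label{cl:interp}
If $v\in E(D,J)$ satisfies \eqref{eq:cover}, then there is $u^*\in D$ such that $v\le u^*\vee\bigvee_{m\in J}u_m$ and $u^*\lhd d+\sum_{m\notin J}d^m$ in $\IB$.
\end{claim}

\begin{proof}
Let $u_m^\circ$ be the largest element of $t^mA$ below $u_m$. Then $u_m^\circ\lhd d^m$ in $C_m$, and hence in $\IB$. Let $u^*$ be the largest element of $D$ below $u\vee\bigvee_{m\notin J}u_m^\circ$. It satisfies the second requirement.

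Take an atom $a\le v$ of $E(D,J)$ which is disjoint from all $u_m$, $m\in J$. Let $a'$ be the atom of $D$ above $a$. Each $x\in a'$ is the first coordinate of a point of $a$. The coordinates $y_m$, $m\notin J$, of this point can be chosen so that $y_m\not\le u_m$ whenever $x\notin u_m^\circ$. Since the point belongs to $v$, we conclude that $x\in u\vee\bigvee_{m\notin J}u_m^\circ$. Therefore $a\le a'\le u^*$.
\end{proof}

For $J=\emptyset$ the claim shows that the new relation induces the original gauge on $\IB$. In particular, it satisfies (G1). For $J=\{m\}$ and $D=t^mA$ it shows the same for $C_m$. So $C_0$ is the required copy of $C$. In general, the claim says that the gauge on $E(D,J)$ is generated by $D$ and the algebras $C_m$, $m\in J$.

It remains to check that $\IB'$ is a shift algebra. By Lemma~\ref{l:free}(1), it suffices to consider subalgebras $E=E(D,J)$ and $E'=E(D',J')$. For large $N$ the sets $J$ and $J'+N$ are disjoint, and $D$ and $t^ND'$ are free. The definition of $X'$ then shows that $E$ and $t^NE'$ are independent. Moreover,
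$$E\vee t^NE'=E\big(D\vee t^ND',\,J\cup(J'+N)\big).$$
The gauge on this algebra is generated by $D$, $t^ND'$ and the algebras $C_m$ with $m\in J\cup(J'+N)$. Hence it is generated by $E$ and $t^NE'$.
\end{proof}

\section{Constructing partitions of the free group}\label{s:free}

Now we are ready to prove the implication $(4)\Ra(1)$ of Theorem~\ref{t:crit}.

\begin{theorem}\label{t:free}
If $0\notin L_k$, then there is a partition $\IF_2=A_1\cup\dots\cup A_n$ with $\cov(A_iA_i^{-1})>k$ for all $i\le n$.
\end{theorem}

\begin{proof}
Applying Proposition~\ref{p:ext} to the two-element algebra and $C=P$, we obtain a shift algebra $\IB_0$ containing a frame $(p_1,\dots,p_n)$. Let $b_0$ be the identity map of $\{0,1\}$. We shall construct an increasing sequence of shift algebras $(\IB_m,t)$ and an increasing sequence of isomorphisms $b_m:D_m\to D_m'$ between finite subalgebras of $\IB_m$. Each step performs one task of the following three types.

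\smallskip
(a) {\em Given $u\in\IB_m$, put $u$ into the domain, or into the range.} Let $C$ be the subalgebra generated by $D_m$ and $u$. Using $b_m$, regard $C$ as an extension of $D_m'$ and apply Proposition~\ref{p:ext}. The resulting embedding of $C$ extends $b_m$. The range is treated symmetrically.

\smallskip
(b) {\em Given $i\le n$ and $z\in\IB_m$ with $z\lhd ke_i$, add a frame $(q_1,\dots,q_n)$ with $q_i\wedge z=0$.} This is done by Lemma~\ref{l:avoid} and Proposition~\ref{p:ext}.

\smallskip
(c) {\em Given a frame $(q_1,\dots,q_n)$ in $\IB_m$, arrange that $b_{m+1}t^Np_j=t^Nq_j$ for some $N$ and all $j\le n$.} Let $P$ and $Q$ be the subalgebras generated by the two frames. For large $N$ both pairs $D_m,t^NP$ and $D_m',t^NQ$ are free. So Lemma~\ref{l:free}(2) provides the required extension of $b_m$.

\smallskip
Each algebra $\IB_m$ gives rise to countably many tasks, so we can arrange that every task is eventually performed. Then $t$ and $b=\bigcup_mb_m$ are automorphisms of the gauged algebra $\IB=\bigcup_m\IB_m$. They define an action of $\IF_2$ on $\IB$, and hence on its Stone space $X$.

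Fix a point $x\in X$ and put
$$A_i=\{g\in\IF_2:gx\in p_i\},\qquad i\le n.$$
These sets form a partition of $\IF_2$. If $g=h_1h_2^{-1}$ with $h_1,h_2\in A_i$, then $h_1x\in gp_i\cap p_i$. Thus $gp_i\cap p_i\ne\emptyset$ for all $g\in A_iA_i^{-1}$.

Now take $i\le n$ and a set $F\subset\IF_2$ with $|F|\le k$. Since $p_i\lhd e_i$ and the gauge is invariant, the element $z=\bigvee_{f\in F}fp_i$ satisfies $z\lhd ke_i$. By (b), there is a frame $(q_1,\dots,q_n)$ with $q_i\wedge z=0$. By (c), some element $g=t^{-N}bt^N$ maps $p_i$ to $q_i$. Then $f^{-1}gp_i\cap p_i=\emptyset$ for every $f\in F$, and hence $g\notin FA_iA_i^{-1}$.
\end{proof}

\section{Constructing stable sets by weights}\label{s:lower}

By Theorem~\ref{t:crit}, a lower bound for $\Phi(n)$ amounts to a $k$-stable set missing $0$. We shall define such a set by linear inequalities. The rearrangement of weights in the proof is the familiar move-to-front rule for lists.

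\begin{proposition}\label{p:lower}
Let $n=r+s$ with integers $r,s\ge1$, let $\rho>1$ be a real number, and put
$$S=1+\rho+\dots+\rho^{s-1}+r\rho^s.$$
Then $\Phi(n)>S-\rho^{s+1}$. If $\rho$ is an integer, then $\Phi(n)\ge S-\rho^{s+1}+\rho$.
\end{proposition}

\begin{proof}
Let $k$ be a positive integer with $k\le S-\rho^{s+1}$. For integer $\rho$ assume only that $k<S-\rho^{s+1}+\rho$. It suffices to show that $0\notin L_k$.

Let $\W$ be the set of all permutations of the vector
$$(1,\rho,\dots,\rho^{s-1},\underbrace{\rho^s,\dots,\rho^s}_{r}),$$
and put $L=\{c\in\w^n:\forall w\in\W\;\;w\cdot c\ge S\}$. This set satisfies (S1) and misses $0$.

To check (S2), assume that $c+ke_i\in L$ and $d+e_i\in L$, and fix $w\in\W$. Since $w\cdot d\ge S-w_i$, it is enough to prove that $w\cdot c\ge w_i$. To derive a contradiction, assume that $w\cdot c<w_i$. Then $c_j=0$ whenever $w_j\ge w_i$. Define a vector $w'$ by
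$$w'_j=\begin{cases}1&\text{if $j=i$},\\ \rho w_j&\text{if $w_j<w_i$},\\ w_j&\text{otherwise}.\end{cases}$$
It is a permutation of $w$, so
$$S\le w'\cdot(c+ke_i)=\rho\,(w\cdot c)+k.$$
But $w\cdot c<\rho^s$, and for integer $\rho$ even $w\cdot c\le\rho^s-1$. In both cases the right-hand side is smaller than $S$, which is the desired contradiction.
\end{proof}

\begin{corollary}\label{c:lower}
\begin{enumerate}
\item $\Phi(n)\ge2^{n-2}+1$ for all $n\ge3$.
\item If $n=r+s$ with $r,s\ge2$, then $\Phi(n)>\dfrac{r^{s+1}}{e(s+1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $r=\rho=2$. For (2) take $\rho=\frac{rs}{s+1}$. Then
$$S-\rho^{s+1}>(r-\rho)\rho^s=\frac{r^{s+1}}{s+1}\Big(1+\frac1s\Big)^{-s}>\frac{r^{s+1}}{e(s+1)}.\qedhere$$
\end{proof}

For instance, the permutations of the weights $(1,2,4,4)$ show that $\Phi(4)\ge5$. This already answers Problem~\ref{probmain}.

\section{Substitutes and the upper bound}\label{s:upper}

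Again fix $n\ge2$ and $k\ge1$. A sequence $(u_1,\dots,u_s)\in\w^s$ of length $0\le s<n$ is called a {\em substitute} if
$$(u_1,\dots,u_s,k,0,\dots,0)\in L_k.$$
By the symmetry of $L_k$, we can insert zeros anywhere in a substitute as long as its length stays below $n$. By Lemma~\ref{l:zero} and Theorem~\ref{t:crit}, if the empty sequence is a substitute, then $\Phi(n)\le k$.

\begin{lemma}\label{l:sub}
Let $1\le s<n$, let $u^1,\dots,u^{n-s}$ be substitutes of length $s$, and put
$$(x_1,\dots,x_s)=(1,\dots,1)+u^1+\dots+u^{n-s}.$$
If $x_s\le k$, then $(x_1,\dots,x_{s-1})$ is a substitute.
\end{lemma}

\begin{proof}
Regard $\w^s$ as a subset of $\w^n$ by adding zeros at the end. By symmetry, $u^l+ke_{s+l}\in L_k$ for every $l\le n-s$. So (S2) allows us to replace the summands $e_{s+l}$ of $\one$ by the vectors $u^l$, one after another. We get $(x_1,\dots,x_s,0,\dots,0)\in L_k$, and it remains to use (S1).
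\end{proof}

For $r\ge0$ and $j\ge1$ let $g^r_j=1+r+\dots+r^{j-1}$. For $0\le r<n$ put
$$g^r=(g^r_1,\dots,g^r_{n-r-1}).$$
The sequence $g^0=(1,\dots,1)$ is a substitute, and $g^{n-1}$ is empty. So we need conditions that allow us to pass from $g^{r-1}$ to $g^r$. The first one reproduces the bound \eqref{eq:BRS} of \cite{BRS}.

\begin{lemma}\label{l:crude}
Let $1\le r<n$ and $s=n-r$. If $g^{r-1}$ is a substitute and $k\ge1+r+\dots+r^s$, then $g^r$ is a substitute.
\end{lemma}

\begin{proof}
Observe that $1+rg^{r-1}_j\le1+rg_j^r=g^r_{j+1}$ and $g^r_{s+1}\le k$. Lemma~\ref{l:sub}, applied to $r$ copies of $g^{r-1}$, yields a substitute $v$ of length $s-1$ with $v_j\le g^r_{j+1}$ for all $j$. Applied to $r$ copies of $(0,v_1,\dots,v_{s-1})$, the same lemma yields the substitute with entries $1+rv_{j-1}$, $1\le j<s$, where $v_0=0$. It satisfies the same inequalities. After $s-1$ such steps we arrive at $g^r$.
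\end{proof}

To gain the factor $e\ln n$, we shall raise the growth rate of the entries towards $r$ gradually, rather than in one step.

\begin{lemma}\label{l:fine}
Let $r\ge4$, $s=n-r\ge2$ and $\sigma=\frac{s-1}r$. If $g^{r-1}$ is a substitute and
$$k\ge r^s\Big(\frac1{e\sigma}+\frac2{\sigma^2}+\frac3r\Big),$$
then $g^r$ is a substitute.
\end{lemma}

\begin{proof}
For $b\in\{0,\dots,r\}$ put $\theta_b=\frac b{r+b}\le\frac12$ and $\lambda_b=r-\theta_b$. The numbers $\lambda_b$ decrease with $b$, and a direct calculation gives
\begin{equation}\label{eq:root}
\lambda_b^2-(r-b)\lambda_b-b(r-1)=\theta_b^2\ge0.
\end{equation}
We have $\lambda_b\le re^{-\theta_b/r}$ and $b=\frac{r\theta_b}{1-\theta_b}\le r(\theta_b+2\theta_b^2)$. Also $\theta e^{-\sigma\theta}\le\frac1{e\sigma}$ and $\theta^2e^{-\sigma\theta}\le\frac1{\sigma^2}$ for all $\theta\ge0$. Consequently,
\begin{equation}\label{eq:k}
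(b+3)\lambda_b^{s-1}\le r^s\Big((\theta_b+2\theta_b^2)e^{-\sigma\theta_b}+\frac3r\Big)\le k.
\end{equation}

For $v\in\w^{s-1}$ put $v_0=v_{-1}=0$ and
$$x_j=1+b+(r-b)v_{j-1}+b(r-1)v_{j-2},\qquad1\le j\le s.$$
Define $T_bv=(x_1,\dots,x_{s-1})$. We shall say that $v$ is {\em $(C,b)$-bounded} if $v_j+1\le C\lambda_b^{j-1}$ for all $1\le j<s$.

\begin{claim}\label{cl:T}
Let $b+2\le C\le b+3$, and let $v$ be $(C,b)$-bounded. Then $T_bv$ is $(C,b)$-bounded. If $v$ is a substitute, then so is $T_bv$.
\end{claim}

\begin{proof}
First we check that $x_j+1\le C\lambda_b^{j-1}$ for all $j\le s$. For $j=1$ this is the inequality $b+2\le C$. For $j=2$ we have
$$x_2+1\le(r-b)C+2b+2-r\le(r-b)C+(b-\theta_b)C=C\lambda_b.$$
The second inequality is trivial for $b=0$, and for $b\ge1$ it follows from $(b-\theta_b)C\ge3b-\frac32$ and $r\ge4$. For $j\ge3$ we use $b+2\le(r-b)+b(r-1)$ and \eqref{eq:root} to get
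$$x_j+1\le(r-b)(v_{j-1}+1)+b(r-1)(v_{j-2}+1)\le C\lambda_b^{j-1}.$$
So $T_bv$ is $(C,b)$-bounded, and $x_s\le k$ by \eqref{eq:k}.

Now let $v$ be a substitute. Apply Lemma~\ref{l:sub} to $r-1$ copies of the substitute $(0,0,v_1,\dots,v_{s-1})$, which has length $s+1$. This is possible because
$$1+(r-1)v_{s-1}\le(r-1)C\lambda_b^{s-2}\le C\lambda_b^{s-1}\le k.$$
We obtain the substitute $u$ of length $s$ with entries $u_j=1+(r-1)v_{j-2}$. Next apply Lemma~\ref{l:sub} to $b$ copies of $u$ and $r-b$ copies of $(0,v_1,\dots,v_{s-1})$. The resulting sum is $(x_1,\dots,x_s)$, so $T_bv$ is a substitute.
\end{proof}

The $j$-th entry of $T_bv$ depends only on the entries of $v$ with smaller indices. Hence the sequence $f^b=T_b^{s-1}v$ does not depend on $v$. Taking $v=0$ in Claim~\ref{cl:T}, we see that $f^b$ is $(b+2,b)$-bounded. Observe also that $f^0=g^r$.

Since $\frac{r(r-1)}{r-2}\le r+2$, for every $j\le s$ we have
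$$2+rg_j^{r-1}=2+\frac{r(r-1)^j-r}{r-2}\le(r+2)(r-1)^{j-1}+1\le(r+3)\lambda_r^{j-1}.$$
By \eqref{eq:k}, Lemma~\ref{l:sub} applies to $r$ copies of $g^{r-1}$ and yields an $(r+3,r)$-bounded substitute of length $s-1$. By Claim~\ref{cl:T}, $f^r$ is a substitute.

Finally, suppose that $b<r$ and $f^{b+1}$ is a substitute. It is $(b+3,b+1)$-bounded, and hence $(b+3,b)$-bounded. By Claim~\ref{cl:T}, $f^b$ is a substitute. Descending to $b=0$, we conclude that $g^r$ is a substitute.
\end{proof}

\section{The values and the growth of $\Phi$}\label{s:growth}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:crude} shows that $\Phi(n)$ is finite and satisfies \eqref{eq:BRS}. Statements (1) and (2) follow from Theorem~\ref{t:crit} with $k=\Phi(n)-1$ and $k=\Phi(n)$, respectively.

\smallskip
(3) The bound \eqref{eq:BRS} gives $\Phi(2)=2$ and $\Phi(3)=3$. By Corollary~\ref{c:lower}(1), it remains to show that $\Phi(4)\le5$. Let $n=4$ and $k=5$. By Lemma~\ref{l:crude}, $g^1=(1,2)$ is a substitute. Lemma~\ref{l:sub} then gives the following substitutes, one after another:
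$$\begin{array}{lcl}
(1,1)+(1,2)+(1,2)=(3,5)&\text{gives}&(3),\\
(1,1,1)+(0,0,3)=(1,1,4)&\text{gives}&(1,1),\\
(1,1)+(1,1)+(0,3)=(2,5)&\text{gives}&(2),\\
(1,1)+(0,2)+(0,2)=(1,5)&\text{gives}&(1),\\
(1)+(1)+(1)+(1)=(4)&\text{gives}&\text{the empty sequence.}
\end{array}$$

\smallskip
(4) Put $M_n=\max_{1\le r\le n}r^{n-r}$. For $\eta\in(0,1)$ let $I_\eta$ be the interval with endpoints $(1\pm\eta)\frac n{\ln n}$. The function $h(x)=(n-x)\ln x$ is concave, and $h'(x)=\frac nx-1-\ln x$.

Fix $\eta$. For some $\gamma>0$ and all large $n$, the derivative $h'$ is at least $\gamma\ln n$ at the left endpoint of $I_{\eta/2}$ and at most $-\gamma\ln n$ at the right endpoint. Moving an integer $r\in[1,n]\setminus I_\eta$ towards $I_{\eta/2}$ by $\lfloor\frac{\eta n}{2\ln n}\rfloor$ therefore increases $h$ by at least $\gamma'n$, where $\gamma'>0$ depends only on $\eta$. So
\begin{equation}\label{eq:window}
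r^{n-r}\le e^{-\gamma'n}M_n\qquad\text{for all integers $r\in[1,n]\setminus I_\eta$.}
\end{equation}
Since $\eta$ is arbitrary, the maximum $M_n$ is attained at some $r=(1+o(1))\frac n{\ln n}$. Substituting this value into $h$ gives $\ln M_n=n\ln n-n\ln\ln n-n+o(n)$. Substituting it into Corollary~\ref{c:lower}(2) gives
$$\Phi(n)\ge(1-o(1))\frac{M_n}{e\ln n}.$$

For the upper bound let $k=\lceil(1+2\eta)\frac{M_n}{e\ln n}\rceil$, where $n$ is large. Take $1\le r<n$ and put $s=n-r$.
\begin{itemize}
\item If $r\notin I_\eta$, then $1+r+\dots+r^s\le nr^s\le k$ by \eqref{eq:window}. So Lemma~\ref{l:crude} applies.
\item If $r\in I_\eta$, then $\frac1\sigma=\frac r{s-1}\le\frac{1+\eta+o(1)}{\ln n}$. The terms $\frac2{\sigma^2}$ and $\frac3r$ are $o(\frac1{\ln n})$, uniformly in $r$. So Lemma~\ref{l:fine} applies.
\end{itemize}
By induction on $r$, all the sequences $g^0,\dots,g^{n-1}$ are substitutes. The last one is empty, so $\Phi(n)\le k$. Letting $\eta\to0$ completes the proof.
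\end{proof}

Pulling back the partitions of Theorem~\ref{t:main}(1), we get the following corollary.

\begin{corollary}
If a topological group $G$ admits a continuous homomorphism onto the discrete group $\IF_2$, then for every $n\ge2$ there is a partition of $G$ into $n$ clopen sets $A_i$ with $\cov(A_iA_i^{-1})\ge\Phi(n)$ for all $i\le n$.
\end{corollary}

This applies to all non-abelian free groups, to the fundamental groups of closed orientable surfaces of genus at least $2$, and to the Polish group $\IF_2^{\,\w}$. The last example shows that on Polish groups no regularity assumption on the cells lowers the constant.

We do not know a closed formula for $\Phi(n)$, nor for which groups the bound $n$ remains valid.

\begin{problem}
Does Problem~\ref{probmain} have an affirmative answer for every group containing no copy of $\IF_2$?
\end{problem}

\begin{problem}
Is the value $\Phi(n)$ attained in the group $\mathrm{SL}_3(\IZ)$?
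\end{problem}

\end{document}
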